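\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hau}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Counterexamples for the fractal Schr\"odinger convergence problem by averaging over velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Eceizabarrena and Ponce-Vanegas for the fractal Schr\"odinger convergence problem, in all dimensions and in the whole range. The datum at each scale is a rectangular grid of frequencies, moving with a typical velocity. The set where its solution is large carries a density that is close to $1$ in a negative Sobolev norm, and the product of these densities is a measure of finite energy on the set of divergence. Neither Gauss sums nor the Mass Transference Principle are needed.
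\end{abstract}

\maketitle

\section{Introduction}

Let $u=e^{it\Delta}f$ solve the Schr\"odinger equation $u_t=-\frac{i}{2\pi}\Delta u$ in $\R^n$ with $u(\cdot,0)=f$. The fractal convergence problem asks how regular $f$ must be for $u$ to return to $f$ outside a set of zero $\alpha$-Hausdorff measure. That is, it asks for the value of
\[
s_c(\alpha)=\inf\Big\{s\ge0 \;:\; \lim_{t\to0}e^{it\Delta}f=f\quad \Hau^\alpha\text{-a.e. for every } f\in H^s(\R^n)\Big\}.
\]
The question goes back to Carleson \cite{Carleson} for $\alpha=n$, and to Sj\"ogren and Sj\"olin \cite{SS} for $\alpha<n$.

For the Lebesgue measure the answer is $s_c(n)=n/(2(n+1))$. The counterexamples are due to Dahlberg and Kenig \cite{DK} and Bourgain \cite{Bourgain}, and the positive results to Carleson, Du, Guth and Li \cite{DGL}, and Du and Zhang \cite{DZ}. For $\alpha\le n/2$ one has $s_c(\alpha)=(n-\alpha)/2$, by the work of \v{Z}ubrini\'c \cite{Zubrinic} and Barcel\'o \textit{et al.} \cite{BBCR}.

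In the remaining range, Luc\`a and Rogers \cite{LR} and Luc\`a and Ponce-Vanegas \cite{LP} obtained the lower bound $s_{3,0}(\alpha)$ defined below. A recent preprint of Zhao and Zhao \cite{ZZ} shows that it is sharp when $n=2$. For $n\ge4$ it was improved by Eceizabarrena and Ponce-Vanegas \cite{EP}, who reached the exponents that Du \cite{Du} had found for weighted restriction estimates. To state their result, set
\begin{gather*}
s_{3,m}(\alpha)=\frac{n+(n-m-1)(n-\alpha)}{2(n-m+1)},\qquad
s_{4,m}(\alpha)=\frac{(n-m)(n-\alpha+1)}{2(n-m+1)},\\
s_{5,m}(\alpha)=\frac12+\frac{n-m-2}{2(n-m-1)}(n-\alpha),\qquad
\beta_m=n-(m-1)\,\frac{n-m-1}{n-m-3}.
\end{gather*}

\begin{thm}[Theorem~1.1 of \cite{EP}]\label{thm:main}
Let $n\ge2$, $m_0=\lfloor (n-1)/3\rfloor$ and $m_1=\lfloor n/2-1\rfloor$.
\begin{enumerate}[(i)]
\item If $1\le m\le m_0$ and $n-m\le\alpha\le n-m+1$, then $s_c(\alpha)\ge\max\{s_{3,m-1}(\alpha),s_{4,m}(\alpha)\}$.
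\item If $n\le7$ and $n/2\le\alpha\le n-m_0$, then $s_c(\alpha)\ge s_{3,m_0}(\alpha)$.
\end{enumerate}
When $n\ge8$, the following also hold.
\begin{enumerate}[(i),start=3]
\item If $\beta_{m_0+1}\le\alpha\le n-m_0$, then $s_c(\alpha)\ge\max\{s_{3,m_0}(\alpha),s_{5,m_0+1}(\alpha)\}$.
\item If $m_0+2\le m\le m_1$ and $\beta_m\le\alpha\le\beta_{m-1}$, then $s_c(\alpha)\ge\max\{s_{3,m-1}(\alpha),s_{5,m}(\alpha)\}$.
\item If $n/2\le\alpha\le\beta_{m_1}$, then $s_c(\alpha)\ge s_{3,m_1}(\alpha)$.
\end{enumerate}
\end{thm}

The statement in \cite{EP} is sorted by dimension. To recover that form, note that $m_1=m_0+1$ for $n=8,9,10,11,13$, and that $\beta_{m_1}=n/2$ for even $n\ge8$.

The purpose of this paper is to give a simpler proof. We obtain all the cases from a single statement.

\begin{thm}\label{thm:min}
Let $n\ge2$, $n/2\le\alpha\le n$ and $0\le m\le m_1$, and define
\[
s_m(\alpha)=\min\{s_{3,m}(\alpha),\,s_{4,m}(\alpha),\,s_{5,m}(\alpha)\}.
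\]
For every $0\le s<s_m(\alpha)$ there are $f\in H^s(\R^n)\cap L^1(\R^n)$ and a compact set $F$ with $\Hau^\alpha(F)>0$ such that
\[
\limsup_{t\to0^+}|e^{it\Delta}f(x)|=\infty\qquad\text{for every }x\in F.
\]
In particular, $s_c(\alpha)\ge s_m(\alpha)$.
\end{thm}

The proof in \cite{EP} starts from Bourgain's example. It estimates perturbed Gauss sums, counts the overlaps of boxes centered at rational points, and then applies the Mass Transference Principle of Wang and Wu \cite{WW}. It also finds the exact dimension of the resulting $\limsup$ set, which Theorem~\ref{thm:main} does not require and which we do not pursue.

Here we use data whose exponential sums have no cancellation. At each scale $R$, the set where the solution is large supports a periodic density $w\ge0$ with explicit Fourier coefficients. One second moment computation shows that $w-1$ is small in $H^{-(n-\alpha)/2}$ for a suitable velocity of the datum. We can therefore multiply the densities along a sparse sequence of scales, and the product is a measure of finite $\alpha$-energy on the set of divergence. The three exponents in Theorem~\ref{thm:min} correspond to three terms in that computation. The proof uses only textbook Fourier analysis, and it covers $\alpha=n$ without a maximal principle.

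Several ingredients come from earlier work. The datum is the lattice example of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}, in the form given to it by Du \cite{Du} with the intermediate space trick of Du, Kim, Wang and Zhang \cite{DKWZ}. The use of a second lattice in the intermediate variables is taken from \cite{EP}. Luc\`a and Rogers \cite{LR} were the ones who replaced Gauss sums by a Galilean transformation, which they chose with an ergodic lemma.

Closest to our approach is the paper of Harris \cite{Harris}. He averages over all velocities to show that fractal maximal estimates are equivalent to Fourier decay estimates on the paraboloid, and inequality \eqref{eq:average} below is a discrete form of his averaging. As he points out, the bounds of \cite{EP} for sets of divergence do not follow automatically from the failure of maximal estimates. We get past this by making $w-1$ small, rather than only bounding the energy of $w$. Products of periodic densities were used by Kaufman \cite{Kaufman} for the well approximable numbers, and Persson and Reeve \cite{PR} have a related energy criterion for $\limsup$ sets.

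\subsection*{Outline of the paper}
Section~\ref{sec:counter} builds the data and their set of divergence, for arbitrary velocities. Section~\ref{sec:dim} selects the velocities and the scales so that this set is large. Section~\ref{sec:sobolev} fixes the parameters and proves Theorem~\ref{thm:min}. Section~\ref{sec:max} deduces Theorem~\ref{thm:main} by comparing the three exponents.

\subsection*{Notation}
\begin{itemize}
\item With $e(z)=e^{2\pi iz}$, we set $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and
\[
e^{it\Delta}f(x)=\int_{\R^n}\widehat f(\xi)\,e(x\cdot\xi+t|\xi|^2)\,d\xi .
\]
For a $\Z^n$-periodic function $g$, the Fourier coefficients are also denoted by $\widehat g(\xi)$.
\item Balls $B(x,\rho)$ are closed, and $|\Lambda|$ is the cardinality of a finite set $\Lambda$.
\item The constants in $\lesssim$ and $\simeq$ may depend on $n$, on the fixed exponents and on the fixed bump functions. They never depend on the scale $R$ or the velocity $v$.
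\end{itemize}

\section{Counterexample}\label{sec:counter}

Let $j,k\ge1$ be integers with $j+k=n$, and write $x=(x',x'')\in\R^j\times\R^k$. Fix exponents
\begin{equation}\label{eq:basic}
0<p<j/2,\qquad 0<q<1/2,
\end{equation}
and put $\sigma=(p+kq)/2$. This will be the regularity of the counterexample. For a large scale $R$, let
\[
A=\lceil R^{1/2-p/j}\rceil,\qquad D=\lceil R^{1-q}\rceil,\qquad N=\lfloor D^2/R\rfloor\simeq R^{1-2q}.
\]
Note that $N\le D\le R$. We work with the times
\[
t_h=h/D^2\in[R^{-2},R^{-1}],\qquad h=1,\dots,N,
\]
and with a lattice, its dual and a dilation:
\[
L=A\Z^j\times D\Z^k,\qquad L^*=A^{-1}\Z^j\times D^{-1}\Z^k,\qquad Tx=(R^{-1/2}x',R^{-1}x'').
\]

\subsection{A preliminary initial datum}

Let $c>0$ be a small constant depending only on $n$. Take a Schwartz function $\phi$ such that $\widehat\phi\ge0$ is supported in $B(0,c)$ and $\int\widehat\phi=1$. The grid of frequencies is
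\[
\Lambda=\{\xi\in L:|T\xi|\le c\},\qquad |\Lambda|\simeq (R^{1/2}/A)^j(R/D)^k\simeq R^{2\sigma}.
\]
For $v\in[0,R]^n$, which we call the velocity, define
\[
f_{R,v}(x)=e(v\cdot x)\,\phi(x)\,\frac1{|\Lambda|}\sum_{\xi\in\Lambda}e(x\cdot\xi).
\]
The solution will be large on the compact set
\[
F_{R,v}=B(0,1)\cap\bigcup_{h=1}^N(E_R-2t_hv),\qquad\text{where } E_R=L^*+TB(0,1).
\]

\begin{prop}\label{prop:datum}
For $R\gg1$, $v\in[0,R]^n$ and $s\ge0$,
\begin{equation}\label{eq:norms}
\|e^{it\Delta}f_{R,v}\|_\infty\le1,\qquad \|f_{R,v}\|_{H^s}\lesssim R^{s-\sigma},\qquad \|f_{R,v}\|_1\lesssim R^{-\sigma}.
\end{equation}
Moreover, for every $x\in F_{R,v}$ there is $t\in[R^{-2},R^{-1}]$ such that $|e^{it\Delta}f_{R,v}(x)|\ge1/2$.
\end{prop}

\begin{proof}
The Fourier transform of $f_{R,v}$ is the average of $|\Lambda|$ translates of $\widehat\phi$. Their supports are disjoint and lie in $\{|\xi|\lesssim R\}$, which gives the first two bounds. Since $\Lambda\subset\Z^n$, the Cauchy--Schwarz inequality and Parseval's identity on each unit cube give the third:
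\[
\|f_{R,v}\|_1\le|\Lambda|^{-1/2}\sum_{z\in\Z^n}\|\phi\|_{L^2(z+[0,1]^n)}\lesssim R^{-\sigma}.
\]

Now let $x\in F_{R,v}$, and choose $t=t_h$ so that $y=x+2tv\in E_R$. Then $|y|\le1+2\sqrt n$. Expanding the square $|v+\xi+\eta|^2$ in the phase, we get
\[
|e^{it\Delta}f_{R,v}(x)|=\bigg|\frac1{|\Lambda|}\sum_{\xi\in\Lambda}\int\widehat\phi(\eta)\,e\big(y\cdot(\xi+\eta)+t|\xi+\eta|^2\big)\,d\eta\bigg|.
\]
Write $y=z+Tu$ with $z\in L^*$ and $|u|\le1$. The phase equals
\[
\big(z\cdot\xi+t|\xi''|^2\big)+\big(u\cdot T\xi+t|\xi'|^2+y\cdot\eta+2t\,\xi\cdot\eta+t|\eta|^2\big).
\]
The first bracket is an integer. The second is $O_n(c)$, because $t\le1/R$, $|\xi'|\le cR^{1/2}$, $|\xi|\le cR$ and $|\eta|\le c$. For small $c$, the real part of every exponential is thus at least $1/2$.
\end{proof}

\subsection{Construction of the counterexample}

For $t>0$, the operator $e^{it\Delta}$ is convolution with a continuous kernel of modulus $(2t)^{-n/2}$. Hence, if $f\in L^1$, then $e^{it\Delta}f$ is a continuous function and
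\begin{equation}\label{eq:dispersive}
\|e^{it\Delta}f\|_\infty\le t^{-n/2}\|f\|_1.
\end{equation}
Our datum will be in $L^1$, so its solution is defined at every point when $t>0$.

\begin{rmk}
This agrees with the definition as a limit of frequency truncations to $[-M,M]^n$, used for instance in \cite{LP}. The truncated kernels are products of incomplete Fresnel integrals, so they converge pointwise and boundedly as $M\to\infty$. For $f\in L^1$ and $t>0$, the truncated solutions therefore converge everywhere to the continuous one.
\end{rmk}

\begin{prop}\label{prop:sum}
Let $R_1\gg1$, and suppose that
\begin{equation}\label{eq:growth}
R_{r+1}\ge R_r^{2n/\sigma}\quad\text{and}\quad v_r\in[0,R_r]^n\qquad\text{for all }r\ge1.
\end{equation}
Define
\[
f=\sum_{r\ge1}4^rf_{R_r,v_r},\qquad F=\bigcap_{r\ge1}F_{R_r,v_r}.
\]
Then $f\in H^s\cap L^1$ for every $0\le s<\sigma$, and $\limsup_{t\to0^+}|e^{it\Delta}f(x)|=\infty$ for every $x\in F$.
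\end{prop}

\begin{proof}
By \eqref{eq:basic} we have $\sigma<n/4$, so $R_{r+1}\ge R_r^8$ and $\sum_r4^rR_r^{-\varepsilon}<\infty$ for all $\varepsilon>0$. By \eqref{eq:norms}, the series for $f$ converges in $H^s$ and in $L^1$. By \eqref{eq:dispersive}, we may apply $e^{it\Delta}$ term by term at every point.

Fix $x\in F$ and $r\ge1$, and let $t\in[R_r^{-2},R_r^{-1}]$ be the time given by Proposition~\ref{prop:datum} at the scale $R_r$. The $r$-th term of $e^{it\Delta}f(x)$ has modulus at least $4^r/2$. The earlier terms contribute at most $\sum_{l<r}4^l\le4^r/3$. By \eqref{eq:dispersive}, \eqref{eq:norms} and \eqref{eq:growth}, the later terms contribute
\[
\lesssim R_r^n\sum_{l>r}4^lR_l^{-\sigma}\le\sum_{l\ge1}4^lR_l^{-\sigma/2}\lesssim1.
\]
Thus $|e^{it\Delta}f(x)|\ge4^r/6-C$ with $C$ independent of $r$, and $t\to0$ as $r\to\infty$.
\end{proof}

\section{Dimension of the set of divergence}\label{sec:dim}

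From now on $a=n-\alpha$. In this section we prove the following.

\begin{prop}\label{prop:dim}
Let $0\le a\le k$. Assume \eqref{eq:basic} and
\begin{equation}\label{eq:conditions}
p+(k+2)q<a+1,\qquad p<\frac{a+1}2,\qquad p+2q<\frac a2+1.
\end{equation}
Then the scales and velocities in Proposition~\ref{prop:sum} can be chosen so that $\Hau^\alpha(F)>0$.
\end{prop}

\subsection{Choice of the velocity}

Fix a smooth $\psi\ge0$ supported in $B(0,1)$ with $\int\psi=1$, and let
\[
W_R(x)=\sum_{\xi\in L}\widehat\psi(T\xi)\,e(x\cdot\xi),\qquad w_{R,v}(x)=\frac1N\sum_{h=1}^NW_R(x+2t_hv).
\]
By Poisson summation, $W_R$ is a positive multiple of $\sum_{z\in L^*}\psi(T^{-1}(x-z))$, so it is nonnegative and supported in $E_R$. Therefore $w_{R,v}$ is smooth, nonnegative and $\Z^n$-periodic, it has mean $1$, and it vanishes on $B(0,1)\setminus F_{R,v}$. For a smooth $\Z^n$-periodic function $g$ with mean zero, we write
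\[
\|g\|_*^2=\sum_{\xi\in\Z^n\setminus\{0\}}|\widehat g(\xi)|^2\,|\xi|^{-a}.
\]

\begin{lem}\label{lem:flat}
Under the hypotheses of Proposition~\ref{prop:dim}, there are velocities $v(R)\in[0,R]^n$ such that $\|w_{R,v(R)}-1\|_*\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\E$ denote the average over $v\in[0,R]^n$. It is enough to show that $\E\|w_{R,v}-1\|_*^2\to0$. The Fourier coefficients of $w_{R,v}$ vanish outside $L$, and for $\xi\in L$,
\[
\widehat{w_{R,v}}(\xi)=\widehat\psi(T\xi)\,\frac1N\sum_{h=1}^Ne(2t_hv\cdot\xi).
\]
Let $\xi\ne0$ and $h\ne h'$. Integrating in the coordinate of $v$ in which $\xi$ is largest gives
\[
\big|\E\,e\big(2(t_h-t_{h'})v\cdot\xi\big)\big|\lesssim\frac{1}{R\,|t_h-t_{h'}|\,|\xi|}\simeq\frac{N}{|h-h'|\,|\xi|}.
\]
Expanding the square, we obtain
\begin{equation}\label{eq:average}
\E\,\bigg|\frac1N\sum_{h=1}^Ne(2t_hv\cdot\xi)\bigg|^2\lesssim\frac1N+\frac{\log R}{|\xi|}.
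\end{equation}
Hence $\E\|w_{R,v}-1\|_*^2\lesssim S\log R$, where
\[
S=\sum_{\xi\in L\setminus\{0\}}|\widehat\psi(T\xi)|^2\,|\xi|^{-a}\Big(\frac1N+\frac1{|\xi|}\Big).
\]

Write $\xi=(A\ell',D\ell'')$ with $(\ell',\ell'')\in\Z^j\times\Z^k$, and put
\[
P=R^{1/2}/A\simeq R^{p/j},\qquad Q=R/D\simeq R^q,\qquad \omega(y)=(1+|y|)^{-2n}.
\]
Then $|\widehat\psi(T\xi)|^2\lesssim\omega(\ell'/P)\,\omega(\ell''/Q)$. For $1\le d\le n$, $\gamma\ge0$ and $1\le M\le R$ we have
\begin{equation}\label{eq:count}
\sum_{\ell\in\Z^d\setminus\{0\}}|\ell|^{-\gamma}\,\omega(\ell/M)\lesssim(1+M^{d-\gamma})\log R,
\end{equation}
because the dyadic shell $|\ell|\simeq\lambda$ contributes $\lesssim\lambda^{d-\gamma}\min\{1,(M/\lambda)^{2n}\}$. We split $S$ into two parts.
\begin{itemize}
\item \textbf{Terms with $\ell''\ne0$.} Here $|\xi|\ge D|\ell''|\ge N$. The sum of $\omega(\ell'/P)$ over all $\ell'$ is $\lesssim P^j$. We sum in $\ell''$ with \eqref{eq:count} and use $a\le k$. Up to a factor $C\log R$, these terms contribute at most
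\[
N^{-1}P^jD^{-a}Q^{k-a}=N^{-1}P^jQ^kR^{-a}\simeq R^{p+(k+2)q-a-1}.
\]
\item \textbf{Terms with $\ell''=0$.} Here $|\xi|=A|\ell'|$. We use \eqref{eq:count} with $\gamma=a$ and $\gamma=a+1$, together with $AP=R^{1/2}$. Up to a factor $C\log R$, these terms contribute at most
\[
\frac{1+P^{j-a}}{NA^{a}}+\frac{1+P^{j-a-1}}{A^{a+1}}\lesssim\frac1N+R^{p+2q-a/2-1}+\frac1A+R^{p-(a+1)/2}.
\]
\end{itemize}
By \eqref{eq:basic} and \eqref{eq:conditions}, each of the five resulting terms is bounded by a negative power of $R$. This absorbs the logarithms.
\end{proof}

\subsection{A measure on the set of divergence}

We first record that, for $\chi\in C_c^\infty(\R^n)$ and $g$ smooth and $\Z^n$-periodic with mean zero,
\begin{equation}\label{eq:multiply}
\|\chi g\|_{H^{-a/2}(\R^n)}\le C_\chi\|g\|_*.
\end{equation}
Indeed, $\widehat{\chi g}(\eta)=\sum_\xi\widehat g(\xi)\widehat\chi(\eta-\xi)$, so the Cauchy--Schwarz inequality gives
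\[
|\widehat{\chi g}(\eta)|^2\le C_\chi\sum_{\xi\ne0}|\widehat g(\xi)|^2\,|\widehat\chi(\eta-\xi)|.
\]
Now multiply by $(1+|\eta|)^{-a}\le|\xi|^{-a}(1+|\eta-\xi|)^a$ and integrate in $\eta$.

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Take a smooth $\nu_0\ge0$ supported in $B(0,1)$ with $\|\nu_0\|_{H^{-a/2}}=1$. We define inductively
\[
\nu_r=\nu_{r-1}\,w_{R_r,v_r},\qquad v_r=v(R_r).
\]
By Lemma~\ref{lem:flat} and \eqref{eq:multiply} with $\chi=\nu_{r-1}$, we can take $R_r$ so large that \eqref{eq:growth} holds and
\[
\|\nu_r-\nu_{r-1}\|_{H^{-a/2}}=\|\nu_{r-1}(w_{R_r,v_r}-1)\|_{H^{-a/2}}\le3^{-r}.
\]
Then $\nu_r$ converges in $H^{-a/2}$ to some $\nu$ of norm at least $1/2$. The limit is a nonnegative distribution, hence a measure. For $l\ge r$, the function $\nu_l$ is supported in the compact set $F_{R_r,v_r}$. Thus $\nu$ is a finite nonzero measure supported in $F$.

It is standard that this implies $\Hau^\alpha(F)>0$, and we recall why. If $\alpha=n$, then $\nu\in L^2$, so $F$ has positive Lebesgue measure. Otherwise $0<\alpha<n$, and the Fourier formula for the energy \cite[Theorem~3.10]{Mattila} gives
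\[
\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^\alpha}=c_{n,\alpha}\int|\widehat\nu(\xi)|^2\,|\xi|^{-a}\,d\xi.
\]
This is finite because $\widehat\nu$ is bounded and $\nu\in H^{-a/2}$. So there are a constant $C$ and a set $G\subset F$ with $\nu(G)>0$ such that $\int|x-y|^{-\alpha}d\nu(y)\le C$ for $x\in G$. Every Borel set $U$ that meets $G$ then satisfies $\nu(U)\le C(\diam U)^\alpha$, and hence $\Hau^\alpha(F)\ge\nu(G)/C>0$.
\end{proof}

\section{Sobolev Regularity}\label{sec:sobolev}

It remains to make $\sigma=(p+kq)/2$ large subject to \eqref{eq:basic} and \eqref{eq:conditions}.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take $j=m+1$ and $k=n-m-1$. The hypotheses give $0\le a\le n/2\le k$. Directly from the definitions, $s_{3,m}(\alpha)$, $s_{4,m}(\alpha)$ and $s_{5,m}(\alpha)$ are obtained by subtracting from $(a+1)/2$ the respective numbers
\begin{equation}\label{eq:kappa}
\kappa_3=\frac{2a+1-m}{2(k+2)},\qquad\kappa_4=\frac{a+1}{2(k+2)},\qquad\kappa_5=\frac a{2k}.
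\end{equation}
Each of them is at most $1/2$, since $2a\le n$ and $a\le k$. Let
\[
q_0=\max\{\kappa_3,\kappa_4,\kappa_5\}\in(0,1/2],\qquad
p_0=a+1-(k+2)q_0=\min\Big\{\frac j2,\ \frac{a+1}2,\ \frac a2+1-\frac ak\Big\}>0.
\]
Since $q_0\ge\kappa_5$, we also have $p_0+2q_0=a+1-kq_0\le a/2+1$. Thus $(p_0,q_0)$ satisfies the upper bounds in \eqref{eq:basic} and \eqref{eq:conditions} with $\le$ in place of $<$. Consequently, for $0<\varepsilon<1$, the pair $(p,q)=(1-\varepsilon)(p_0,q_0)$ satisfies \eqref{eq:basic} and \eqref{eq:conditions}. Its regularity is
\[
\sigma=(1-\varepsilon)\,\frac{p_0+kq_0}2=(1-\varepsilon)\Big(\frac{a+1}2-q_0\Big)=(1-\varepsilon)\,s_m(\alpha).
\]
Choose $\varepsilon$ so that $\sigma>s$, and apply Propositions~\ref{prop:sum} and~\ref{prop:dim}.
\end{proof}

\section{Maximum Regularity}\label{sec:max}

To deduce Theorem~\ref{thm:main}, we only have to see which of the three exponents equals $s_m(\alpha)$. Let $0\le m\le m_1$ and $0\le a\le n/2$, and keep the notation $k=n-m-1$. By \eqref{eq:kappa},
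\begin{equation}\label{eq:compare}
\begin{aligned}
s_{3,m}\le s_{4,m}&\iff a\ge m,\\
s_{4,m}\le s_{5,m}&\iff a\le k/2,\\
s_{3,m}\le s_{5,m}&\iff(k-2)a\ge(m-1)k,
\end{aligned}
\end{equation}
where all the exponents are evaluated at $\alpha=n-a$. Note that $m_0\le m_1$ for all $n\ge2$, and that $m_0<m_1$ for $n\ge8$.

\begin{lem}\label{lem:which}
\leavevmode
\begin{enumerate}[(a)]
\item Let $m\le m_0$. Then $s_m=s_{4,m}$ if $a\le m$, and $s_m=s_{3,m}$ if $a\ge m$.
\item Let $n\ge8$, $m_0<m\le m_1$ and $a_m=n-\beta_m$. Then $k/2<m<a_m\le n/2$. Moreover, $s_m=s_{5,m}$ if $k/2\le a\le a_m$, and $s_m=s_{3,m}$ if $a\ge a_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $2m\le k$. If $a\le m$, the first two lines of \eqref{eq:compare} show that $s_{4,m}$ is the smallest. If $a\ge m$ and $k\ge2$, then $(k-2)a\ge(k-2)m\ge(m-1)k$, so $s_{3,m}$ is the smallest. If $k=1$, then $n=2$ and $m=0$, and the last condition in \eqref{eq:compare} reads $a\le1$, which holds.

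(b) Here $4\le n/2\le k<2m$ and $a_m=(m-1)k/(k-2)$. The inequality $k<2m$ gives $a_m>m$. The inequalities $m-1\le n/2-2$ and $k\ge n/2$ give $a_m\le n/2$. The last condition in \eqref{eq:compare} reads $a\ge a_m$, and both claims follow from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:min}, $s_c\ge s_m$ for all $0\le m\le m_1$. Parts (i) and (ii) then follow from Lemma~\ref{lem:which}(a), and part (v) follows from Lemma~\ref{lem:which}(b).

In part (iv) we have $a_{m-1}\le a\le a_m$, and $a_{m-1}>(k+1)/2$. By Lemma~\ref{lem:which}(b), $s_{m-1}=s_{3,m-1}$ and $s_m=s_{5,m}$.

In part (iii), let $m=m_0+1$, so that $m_0\le a\le a_m$ and $s_{m_0}=s_{3,m_0}$. If $a\ge k/2$, then also $s_m=s_{5,m}$, and we are done. Otherwise $2m_0\le2a<k<2m_0+2$, which forces $k=2m_0+1$. In that case \eqref{eq:kappa} gives
\[
s_{3,m_0}-s_{5,m_0+1}=\frac a{2k}-\frac{2a+1-m_0}{2(k+3)}=\frac{(m_0-1)(k-2a)}{2k(k+3)}\ge0,
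\]
so the maximum in (iii) is $s_{3,m_0}=s_{m_0}\le s_c$.
\end{proof}

\end{document}
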